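\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}

\title{A short proof of automaticity for cellular automata\\ on commutative monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pascal's triangle modulo 2 is generated by a cellular automaton, and it is $2$-automatic. Nesme extended this fact to all cellular automata that are endomorphisms over a finite commutative monoid. We give a short proof of his theorem. The state of a cell is determined by numbers of paths in one finite graph. Their residues are handled by a determinant, and their small values by cycle insertion and Dickson's lemma. A single grouping argument gives automaticity in both cases. The extension to automatic initial configurations takes one more identity.
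\end{abstract}

\section*{Introduction}

Reduced modulo 2, Pascal's triangle is both the spacetime diagram of a cellular automaton and a fixed point of a substitution. \citet{nesme} showed that a description by substitutions exists whenever the cellular automaton respects a commutative monoid structure on its alphabet. Our aim is to reach his result by a short and direct route.

Throughout, $(\Sigma,\cdot,1)$ is a finite commutative monoid, and $F:\Sigma^\Z\to\Sigma^\Z$ is a cellular automaton and a monoid endomorphism. The local rule of $F$ is a morphism from a finite power of $\Sigma$ to $\Sigma$, so it is the product of its restrictions to the factors. Thus there are a finite set $I\subseteq\Z$ and endomorphisms $f_l$ of $\Sigma$ such that
\begin{equation}\label{eq:rule}
F(c)_i=\prod_{l\in I}f_l(c_{i-l}).
\end{equation}
A configuration $c$ is \emph{finite} if $\supp(c)=\{i: c_i\neq1\}$ is finite. The \emph{spacetime diagram} of $c$ is the function $U(i,j)=F^j(c)_i$ on $\Z\times\N$. We write $\Z_q$ for $\Z/q\Z$. Most of the literature concerns groups.

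\begin{itemize}
\item Self-similarity was studied by \citet{willson84} for $\Z_2$ and by \citet{takahashi} for cyclic groups of prime power order. Automaticity for cyclic groups was settled by \citet{ahpps}.
\item Finite abelian groups are the subject of \citet{gnw}.
\item Automatic initial configurations over $\Z_p$ are treated by \citet{ry20}.
\item Recently, \citet{dp} have dealt with recurrences over finite $p$-groups, and \citet{cdm} with cellular automata over arbitrary finite groups.
\end{itemize}

We use the definitions of \citet{nesme}. A subset of $\Z^2$ is \emph{rational} if it is a finite union of translates of finitely generated submonoids of $\Z^2$.

\begin{defi}\label{def:auto}
Let $k\geq2$. A function $V$ on $\Z^d$ is $k$-automatic if there is a map $e$ from $\Z^d$ to a finite set such that $e(z)$ determines $V(z)$ and, for each $s\in\{0,\dots,k-1\}^d$, also determines $e(kz+s)$. A function on a subset of $\Z^d$ is $k$-automatic if its extension by a new symbol $\bot$ is.
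\end{defi}

By taking a tuple of maps $e$, one sees that any function of finitely many $k$-automatic functions is $k$-automatic. The indicator of $\Z\times\N$ is $k$-automatic, since it can serve as its own map $e$. Hence restriction from $\Z^2$ to $\Z\times\N$ preserves $k$-automaticity.

\begin{defi}
Let $A$ be a nonempty finite set of integers $\geq2$. A function $U$ on $\Z\times\N$ is $A$-automatic if $U(z)$ is determined by $(V_k(z))_{k\in A}$, where each $V_k$ is $k$-automatic. It is $\varnothing$-automatic if it takes finitely many values, each of them on a rational set.
\end{defi}

The \emph{threshold} and the \emph{period} of $a\in\Sigma$ are the least $t\geq0$ and $m\geq1$ with $a^{t+m}=a^t$. Let $\pi(\Sigma)$ be the set of primes that divide the period of some element. The following are Theorems~2 and~3 of \citet{nesme}; the first is his main result.

\begin{thm}\label{thm:main}
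The spacetime diagram of every finite configuration is $\pi(\Sigma)$-automatic.
\end{thm}

\begin{thm}\label{thm:initial}
If $p$ is prime and $\pi(\Sigma)\subseteq\{p\}$, then the spacetime diagram of every $p$-automatic configuration is $p$-automatic.
\end{thm}

Nesme's proof of Theorem~\ref{thm:main} is the only earlier one we know of. It starts from the theorem of \citet{gnw} on abelian groups, which rests on a scaling recursion for an auxiliary family of endomorphisms. It treats aperiodic monoids with the divisibility order and an automaton that follows many paths at once. It then combines the two cases for powers of a monogenic monoid, and lifts $F$ to such a power. We keep two of its ideas: the expansion of a cell over paths, and the separation of threshold from period. We apply the second directly to the \emph{numbers} of paths, and none of the constructions just listed is needed.

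The tools for studying these numbers also have a history. Lemma~\ref{lem:window} is a form of the grouping of \citet{willson87}; compare \citet[Proposition~3]{nesme}. The congruence in Proposition~\ref{prop:periodic} is the one used by \citet{dl} and \citet{ry15} for rational series, and \citet{dp} combine it with a determinant to treat abelian $p$-groups. Sorting paths by the vertices they visit and inserting cycles goes back to \citet{parikh}; see \citet{to} and \citet{nakamura} for graphs, and \citet{kufleitner} for the use of Dickson's lemma. What Lemma~\ref{lem:cycles} adds is that insertion is injective, so that the argument keeps track of multiplicities at no extra cost. Semilinearity of truncated multiplicities was proved by another method, for context-free grammars, by \citet{ls}.

None of the results above is assumed. We quote only two classical facts, and the second is needed only when $\pi(\Sigma)=\varnothing$.
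\begin{itemize}
\item Every set $Y\subseteq\N^n$ has a finite subset $Y_0$ such that each element of $Y$ is coordinatewise at least some element of $Y_0$ \citep{dickson}.
\item A boolean combination of rational subsets of $\Z^2$ is rational \citep{es}.
\end{itemize}

Section~\ref{sec:paths} introduces the path counts. Section~\ref{sec:periodic} studies their residues and Section~\ref{sec:aperiodic} their small values. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:general}, and Theorem~\ref{thm:initial} in Section~\ref{sec:initial}.

\section{Paths}\label{sec:paths}

\subsection{Example}

We borrow an example from \citet{nesme}: $\Sigma=\langle a\mid a^6=a^4\rangle$ and $F(c)_i=c_ic_{i-1}$, starting from a single $a$ at the origin. Then $U(i,j)=a^{\binom ji}$, so we need the parity of $\binom ji$, and its exact value when it is less than $4$.

The parity is governed by the series $G=1/(1-y-xy)$, which satisfies
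\[
G(x,y)\equiv(1+y+xy)\,G(x^2,y^2)\pmod 2 .
\]
The small values are governed by monotonicity: $\binom ji$ does not decrease when $(i,j)$ is moved by an element of $C=\N(0,1)+\N(1,1)$. For instance, the set where $\binom ji\geq4$ is $\{(1,4),(2,4),(3,4)\}+C$. Both observations generalize.

\subsection{Path Counts}

Fix a finite configuration $c$. Let $\Gamma$ be the directed multigraph with vertex set $\Sigma$ and edge set $\Sigma\times I$, in which the edge $(a,l)$ leads from $a$ to $f_l(a)$ and has \emph{displacement} $(l,1)\in\Z^2$. The displacement of a walk is the sum of those of its edges.

A \emph{path} consists of an \emph{origin} $n\in\supp(c)$ and a walk in $\Gamma$, possibly of length $0$, that starts at the vertex $c_n$. Its \emph{value} is its last vertex, and its \emph{cell} is $(n,0)$ plus its displacement. For $z\in\Z^2$, let $N_a(z)$ be the number of paths with value $a$ and cell $z$. There are finitely many paths of each length. Sorting them by their last edge gives, for $j\geq0$,
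\begin{equation}\label{eq:rec}
N_b(i,j+1)=\sum_{(a,l)\,:\,f_l(a)=b}N_a(i-l,j).
\end{equation}
It follows that
\begin{equation}\label{eq:product}
U(z)=\prod_{a\in\Sigma}a^{N_a(z)}\qquad(z\in\Z\times\N).
\end{equation}
Indeed, this is clear at time $0$. If it holds at time $j$, then \eqref{eq:rule} gives $U(i,j+1)=\prod_{a,l}f_l(a)^{N_a(i-l,j)}$, which is $\prod_b b^{N_b(i,j+1)}$ by \eqref{eq:rec}.

\section{Periodic Component}\label{sec:periodic}

We begin with the grouping argument, which will serve in the next section too.

\begin{lemma}\label{lem:window}
Let $k\geq2$, and let $K$ be the ring $\Z_q$ or the boolean semiring $(\{0,1\},\vee,\wedge)$. Let $G,D:\Z^2\to K$, where $D$ has finite support, and suppose that
\begin{equation}\label{eq:scale}
G(z)=\sum_{v\in\Z^2}D(z-kv)\,G(v)\qquad(z\in\Z^2).
\end{equation}
Then any function of finitely many translates of $G$ is $k$-automatic.
\end{lemma}

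\begin{proof}
Let $|\cdot|$ be the maximum norm. Choose an integer $r$ that bounds the norms of the translation vectors and of the points in the support of $D$. The window $e(z)=(G(z+u))_{|u|\leq r}$ determines the given function at $z$. For $s\in\{0,\dots,k-1\}^2$ and $|u|\leq r$,
\[
G(kz+s+u)=\sum_v D(s+u-kv)\,G(z+v).
\]
In a nonzero term, $k|v|\leq 2r+k-1<k(r+1)$, so $|v|\leq r$. Hence $e(z)$ determines $e(kz+s)$.
\end{proof}

\begin{prop}\label{prop:periodic}
If $q>1$ is a power of a prime $p$, then each $N_a\bmod q$ is $p$-automatic.
\end{prop}

\begin{proof}
Identify $N_a$ with the series $\sum N_a(i,j)x^iy^j$ in $\Z[x,x^{-1}][[y]]$. Let $M$ be the matrix with entries $M_{b,a}=\sum_{l:f_l(a)=b}x^l$. By \eqref{eq:rec}, the vector $(\mathrm{Id}-yM)(N_a)_a$ has its entries in $\Z[x,x^{-1}]$. The determinant $Q=\det(\mathrm{Id}-yM)$ is $1$ modulo $y$, so it is invertible. By Cramer's rule, $N_a=P_a/Q$ for some Laurent polynomial $P_a$.

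We have $Q^p\equiv Q(x^p,y^p)\pmod p$. By the binomial formula, $X\equiv Y\pmod{p^n}$ with $n\geq1$ implies $X^p\equiv Y^p\pmod{p^{n+1}}$. Therefore $Q^{pq}\equiv Q(x^p,y^p)^q\pmod q$. Reducing all coefficients modulo $q$ and setting $G=Q^{-q}$, we get
\[
G=Q^{(p-1)q}\cdot G(x^p,y^p)\qquad\text{and}\qquad N_a=P_aQ^{q-1}\cdot G.
\]
The first identity is \eqref{eq:scale} with $k=p$ and $D=Q^{(p-1)q}$. The second makes $N_a\bmod q$ a finite linear combination of translates of $G$. Lemma~\ref{lem:window} applies.
\end{proof}

\section{Aperiodic Component}\label{sec:aperiodic}

A path has \emph{type} $(a,S)$ if its value is $a$ and the set of vertices it visits is exactly $S$. Let $N_{a,S}(z)$ be the number of paths of type $(a,S)$ with cell $z$. Let $C_S$ be the submonoid of $\Z^2$ generated by the displacements of the simple cycles of $\Gamma$, loops included, whose vertices all lie in $S$. There are finitely many such cycles.

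\begin{lemma}\label{lem:cycles}
For every $h\geq1$, the set $X=\{z:N_{a,S}(z)\geq h\}$ equals $B+C_S$ for some finite set $B$.
\end{lemma}

\begin{proof}
Fix a simple cycle within $S$, with displacement $g$, and a vertex on it. Into each path of type $(a,S)$, insert the cycle at the first visit to that vertex. This preserves the type and adds $g$ to the cell. It is also injective: the time of the first visit is unchanged, so the inserted edges can be located and deleted. Hence $N_{a,S}(z+g)\geq N_{a,S}(z)$, and $X+C_S\subseteq X$.

Now consider the paths of type $(a,S)$ whose cell lies in $X$. Associate with each the vector in $\N^{\Sigma\times I}$ that counts how often it uses each edge. Apply Dickson's lemma to these vectors, separately for each origin. This selects finitely many of the paths, such that every path $w$ under consideration uses each edge at least as often as some selected path $w_0$ with the same origin. Let $B\subseteq X$ be the set of cells of the selected paths.

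Each $z\in X$ is the cell of such a path $w$, because $h\geq1$. Since $w$ and $w_0$ have the same first vertex and the same last vertex, the surplus edges of $w$, counted with multiplicity, enter each vertex as often as they leave it. They therefore split into simple cycles: follow them until a vertex repeats, remove the cycle found, and start again. These cycles lie within $S$, so $z$ is the cell of $w_0$ plus an element of $C_S$. Thus $X\subseteq B+C_S\subseteq X+C_S\subseteq X$.
\end{proof}

\begin{prop}\label{prop:aperiodic}
For every $t\geq0$, the function $\min(N_a,t)$ takes each of its values on a rational set, and it is $k$-automatic for every $k\geq2$.
\end{prop}

\begin{proof}
Since $N_a=\sum_S N_{a,S}$, the number $\min(N_a(z),t)$ is determined by which of the inequalities $N_{a,S}(z)\geq h$ hold, for $S\subseteq\Sigma$ and $1\leq h\leq t$. By Lemma~\ref{lem:cycles}, it is determined by the membership of $z$ in finitely many translates of the monoids $C_S$. Each value is thus taken on a boolean combination of rational sets, which proves the first claim.

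Let $g_1,\dots,g_n$ generate $C_S$. Euclidean division of the coefficients by $k$ gives
\[
C_S=D+\{kv:v\in C_S\},\qquad\text{where } D=\{r_1g_1+\dots+r_ng_n: 0\leq r_1,\dots,r_n<k\}.
\]
This is \eqref{eq:scale} for the indicators of $C_S$ and $D$, over the boolean semiring. The second claim follows from Lemma~\ref{lem:window}.
\end{proof}

\section{General Case}\label{sec:general}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t$ be the largest threshold and $m$ the least common multiple of the periods in $\Sigma$. Write $m=\prod_{p\in\pi(\Sigma)}q_p$, where $q_p$ is a power of $p$. For each $a\in\Sigma$, the power $a^n$ depends only on $\min(n,t)$ and $n\bmod m$. By \eqref{eq:product} and the Chinese remainder theorem, $U(z)$ is therefore determined by
\[
T(z)=\bigl(\min(N_a(z),t)\bigr)_{a\in\Sigma}
\qquad\text{and}\qquad
R_p(z)=\bigl(N_a(z)\bmod q_p\bigr)_{a\in\Sigma}\quad(p\in\pi(\Sigma)).
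\]

If $\pi(\Sigma)\neq\varnothing$, let $V_p$ be the restriction of $(T,R_p)$ to $\Z\times\N$. It is $p$-automatic by Propositions~\ref{prop:periodic} and~\ref{prop:aperiodic}, so $U$ is $\pi(\Sigma)$-automatic.

If $\pi(\Sigma)=\varnothing$, then $U$ is a function of $T$ alone on the rational set $\Z\times\N$. By Proposition~\ref{prop:aperiodic}, it is $\varnothing$-automatic, and also $k$-automatic for every $k\geq2$.
\end{proof}

\section{Automatic Initial Configuration}\label{sec:initial}

Like \citet{nesme}, we write the diagram as a convolution of the initial configuration with the Green function of $F$. We then work with subsequences, as \citet{as} do for convolutions of regular sequences. This makes the finiteness of all the products immediate.

\begin{proof}[Proof of Theorem~\ref{thm:initial}]
Let $c$ be $p$-automatic. For $a\in\Sigma$, let $\bar a$ be the configuration equal to $a$ at the origin and to $1$ elsewhere. Define $G:\Z^2\to\Sigma^\Sigma$ by $G(i,j)(a)=F^j(\bar a)_i$ if $j\geq0$, and $G(i,j)(a)=1$ otherwise. By Section~\ref{sec:general}, $G$ is $p$-automatic. In each row of $G$, all but finitely many entries are the constant map $1$.

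For a function $V$ on $\Z^d$ and $s\in\{0,\dots,p-1\}^d$, put $\Lambda_sV(z)=V(pz+s)$. If $V$ is $p$-automatic, it has finitely many iterated images under these operators, because they are all functions of the map $e$ of Definition~\ref{def:auto}, with values in the finite range of $V$. Let $\mathcal H$ and $\mathcal B$ be the sets of iterated images of $G$ and of $c$, including $G$ and $c$ themselves. A row of $H\in\mathcal H$ is a subsequence of a row of $G$, so for $b\in\mathcal B$ the product
\[
(H*b)(i,j)=\prod_{n\in\Z}H(i-n,j)(b_n)
\]
has finitely many factors other than $1$. Formula \eqref{eq:rule}, applied to the cellular automaton $F^j$, shows that $U=G*c$ on $\Z\times\N$.

Let $-1\leq s<p$ and $0\leq s'<p$. Splitting the product according to $r=n\bmod p$ gives
\[
(H*b)(pi+s,\,pj+s')=\prod_{r=0}^{p-1}\bigl(\Lambda_{((s-r)\bmod p,\;s')}H*\Lambda_rb\bigr)\Bigl(i+\Bigl\lfloor\frac{s-r}{p}\Bigr\rfloor,\,j\Bigr).
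\]
Since $-p\leq s-r<p$, each floor is $0$ or $-1$. Hence the map
\[
e(i,j)=\bigl((H*b)(i,j),\ (H*b)(i-1,j)\bigr)_{H\in\mathcal H,\ b\in\mathcal B}
\]
satisfies Definition~\ref{def:auto} for $G*c$, and $U$ is $p$-automatic.
\end{proof}

\section*{Conclusion}

We close with three remarks.

\begin{itemize}
\item The monoids $C_S$ and the series $Q^{-q_p}\bmod q_p$ do not depend on $c$. Thus every spacetime diagram of $F$ on a finite configuration is read, through a finite window, from one fixed finite family of arrays satisfying equations of the form \eqref{eq:scale}.

\item \citet{nesme} expected both theorems to hold on the grid $\Z^d$, and the proofs above give this. It suffices to read $i$, $l$ and the origins as vectors, $x^i$ as a monomial in $d$ variables, and $\Z^2$ as $\Z^{d+1}$. In Section~\ref{sec:initial}, $n$, $r$ and $s$ become vectors too, and $e$ records the values at $(i-\varepsilon,j)$ for all $\varepsilon\in\{0,1\}^d$.

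\item Dickson's lemma gives no bound on the set $B$ of Lemma~\ref{lem:cycles}. Neither theorem asks for one, but to compute the aperiodic component one can still use Nesme's automaton on tuples of paths.
\end{itemize}

\end{document}
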